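\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gg}{\mathsf{G}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Loop}{\mathsf{L}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\Zb}{\overline{\Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Invariant Loops and Twisted Sectors]{Rotation Invariant Loops and
Twisted Sectors on Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lupercio and Uribe that identifies
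the rotation invariant part of the loop groupoid of an orbifold with its
twisted sectors. The proof compares a subdivision of the circle with one of
its translates. It applies to every topological groupoid, and it yields an
isomorphism with the inertia groupoid in place of a Morita equivalence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} A loop in a manifold that is unchanged by all rotations is
constant, so a manifold is the fixed locus of its free loop space. Lupercio
and Uribe \cite{LU} found the counterpart of this fact for orbifolds. They
attach to a groupoid $\Gg$ a loop groupoid $\Loop\Gg$, on which $\R$ acts by
rotation. Their main theorem \cite[Thm.~3.6.4, Prop.~3.6.6, Cor.~3.6.7]{LU}
says that the fixed subgroupoid $\Loop\Gg^\R$ is Morita equivalent to
$\Hom(\Zb,\Gg)$, hence to the inertia groupoid $\wedge\Gg$ and to the twisted
sectors \cite{Kawasaki,Ruan}. We prove that, with their definitions, there
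are isomorphisms of topological groupoids
$$\Loop\Gg^\R\;\cong\;\Hom(\Zb,\Gg)\;\cong\;\wedge\Gg$$
for every topological groupoid $\Gg$.

A loop in $\Gg$ is given piecewise on a subdivision of the circle, with
transition arrows at the vertices. The proof in \cite{LU} has three steps.
First, a fixed loop is shown to be locally constant. Second, it is replaced
by an isomorphic loop on the trivial cover, by conjugating with products of
transition arrows along chains of intervals. Third, one has to check that
this replacement gives a Morita equivalence, a verification that is omitted
there. Farsi and Seaton \cite[\S4.2]{FS} follow this route in their extension
to $\Gamma$-sectors. For global quotients the fixed loops can be read off
once all loops have been moved to the trivial cover; see \cite[\S6.2]{LU} and
\cite[\S3.3]{Dove}. The result is written as an equality in
\cite[\S3]{FLNU} and \cite[\S2.1.2]{Ganter}, in both cases by appeal to
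\cite{LU}.

Our observation is that the second and third steps are unnecessary. A fixed
loop is defined on a subdivision and also on every translate of it. Some
translate has no vertex in common with the original, so there are no
transition arrows to remove. The first step, which we take from \cite{LU} in
pointwise form, then shows that the loop is constant. We have not seen this
argument elsewhere.

\subsection{} Section 2 fixes conventions. Section 3 recalls the loop
groupoid and proves the theorem. All the work is in Lemma \ref{key}, which
uses only the definitions. For completeness, Section 4 derives the other
theorem of \cite{LU}, on the line bundle that a gerbe induces on $\wedge\Gg$,
and the Appendix matches $\wedge\Gg$ with the charts of the twisted sectors.
The arguments in those two sections are known, and are credited there.

\section{Groupoids}

All groupoids are topological and all maps are continuous. A groupoid $\Gg$
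has a space of objects $\Gg_0$, a space of arrows $\Gg_1$, and source, target
and unit maps $s,t,e$. The product $ab$ is defined when $t(a)=s(b)$. We call
$\Gg$ \emph{\'etale} if $s$ is a local homeomorphism. An \emph{orbifold} is a
smooth \'etale groupoid for which $(s,t)$ is proper. A group $G$, seen as a
groupoid with one object, is written $\overline G$.

A morphism $F\colon\Hh\to\Gg$ is \emph{Morita} if it identifies $\Hh_1$ with
the pullback of $(s,t)\colon\Gg_1\to\Gg_0\times\Gg_0$ along $F_0\times F_0$,
and if $s\pi_2\colon\Hh_0\,{}_{F_0}\!\times_t\Gg_1\to\Gg_0$ is an open
surjection. Thus an isomorphism is Morita as soon as $s$ is open.

The groupoid $\Hom(\Hh,\Gg)$ has as objects the morphisms $\Hh\to\Gg$. An
arrow from $\Psi$ to $\Phi$ is a map $\Lambda\colon\Hh_1\to\Gg_1$ such that
\begin{equation}\tag{$*$}\label{nat}
\Lambda(r)=\Psi(r)\,\Lambda(et(r))=\Lambda(es(r))\,\Phi(r)
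\qquad\text{for all } r\in\Hh_1,
\end{equation}
and the product is $(\Lambda\Omega)(r)=\Lambda(es(r))\,\Omega(r)$. We use the
compact-open topology. The identity arrow of $\Psi$ is the map
$\Psi\colon\Hh_1\to\Gg_1$ itself. We therefore regard objects as special
arrows and treat both at once.

\section{The Loop Groupoid}

\subsection{} We recall the definitions of \cite[\S\S3.1, 3.2]{LU}. A
\emph{subdivision} is the preimage $Q\subset\R$ of a nonempty finite subset of
$\R/\Z$. Its points are the \emph{vertices}. Its \emph{cells} are the
intervals $I=[q,q')$ between consecutive vertices, and they partition $\R$.

An \emph{admissible cover} is a pair $W=(Q,\epsilon)$, where $\epsilon>0$ and
every cell has length at least $2\epsilon$. Its open sets are the intervals
$I_\epsilon=(q-\epsilon,q'+\epsilon)$. Two of them meet only if their cells
are equal or adjacent. The groupoid $\Ss^1_W$ has as objects the pairs $(x,I)$
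with $x\in I_\epsilon$, and as arrows
$$(x,I,J,n)\colon (x,I)\longrightarrow(x+n,J+n),
\qquad x\in I_\epsilon\cap J_\epsilon,\quad n\in\Z.$$
An arrow is determined by its source and target, and this defines the product.

A cover $W'=(Q',\epsilon')$ \emph{refines} $W$ if $Q\subset Q'$ and
$\epsilon'\le\epsilon$. The canonical morphism $\Ss^1_{W'}\to\Ss^1_W$ then
replaces each cell of $Q'$ by the cell of $Q$ that contains it. Any two
admissible covers have a common refinement.

\begin{definition}
The \emph{loop groupoid} of $\Gg$ is
$$\Loop\Gg=\varinjlim_W\Hom(\Ss^1_W,\Gg),$$
with the colimit topology. Two representatives define the same element
exactly when they agree on some common refinement.
\end{definition}

\subsection{} For $z\in\R$ put $W+z=(Q+z,\epsilon)$. If $\Lambda$ is defined on
$W$, its rotation $\Lambda^z$ is defined on $W+z$ by
$$\Lambda^z(x,I,J,n)=\Lambda(x-z,I-z,J-z,n).$$
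This is the action of $\R$ on $\Loop\Gg$ introduced in \cite[\S3.6]{LU}. The
fixed objects and arrows form the subgroupoid $\Loop\Gg^\R$, which carries the
subspace topology.

Let $p_W\colon\Ss^1_W\to\Zb$ be the morphism $(x,I,J,n)\mapsto n$. These
morphisms are compatible with refinement and with rotation. Hence they define
a continuous morphism, the inclusion of \emph{constant loops},
$$c\colon\Hom(\Zb,\Gg)\longrightarrow\Loop\Gg^\R,\qquad
c(\lambda)=\lambda\circ p_W.$$
In the other direction, for $x\in\R$ and $n\in\Z$ put
$$\ev_{x,n}(\Lambda)=\Lambda(x,I,I,n),\qquad
\text{where $I$ is the cell containing $x$.}$$
Refinement does not change this value, and evaluation at a point is
continuous for the compact-open topology. So $\ev_{x,n}$ is a continuous map
$\Loop\Gg_1\to\Gg_1$.

\subsection{} We can now determine the fixed subgroupoid.

\begin{lemma}\label{key}
Let $\Lambda$, defined on $W=(Q,\epsilon)$, represent an arrow of
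$\Loop\Gg^\R$, and put $\lambda(n)=\ev_{0,n}(\Lambda)$. Then $\Lambda$ equals
$\lambda\circ p_{W'}$ on some refinement $W'$ of $W$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is fixed, for all $x$ and $n$ we have
\begin{equation}\label{const}
\ev_{x,n}(\Lambda)=\ev_{x,n}(\Lambda^x)=\ev_{0,n}(\Lambda)=\lambda(n).
\end{equation}
The set $Q-Q$ is countable, so we can choose $z$ with
$Q\cap(Q+z)=\emptyset$. Let $W'$ be a common refinement of $W$ and $W+z$ on
which $\Lambda$ and $\Lambda^z$ agree.

Take any arrow $r=(x,K,L,n)$ of $\Ss^1_{W'}$. By admissibility, the point $x$
and the cells $K,L$ all lie in the union of two adjacent cells of $W'$. The
vertex between these two cells is missing from $Q$ or from $Q+z$. Hence $x$,
$K$ and $L$ lie in a single cell $I$ of that subdivision, and the
corresponding refinement morphism sends $r$ to $(x,I,I,n)$. The common value
of $\Lambda$ and $\Lambda^z$ at $r$ is therefore $\ev_{x,n}(\Lambda)$ or
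$\ev_{x,n}(\Lambda^z)$. Both are $\lambda(n)$, by \eqref{const}.
\end{proof}

\begin{theorem}\label{main}
For every topological groupoid $\Gg$, the morphism
$$c\colon\Hom(\Zb,\Gg)\longrightarrow\Loop\Gg^\R$$
is an isomorphism of topological groupoids.
\end{theorem}

\begin{proof}
Let $\Lambda\colon\Psi\to\Phi$ be a fixed arrow. Then $\Psi$ and $\Phi$ are
fixed too. By the lemma, on a fine enough cover $W$ these three maps are
$\lambda\circ p_W$, $\psi\circ p_W$ and $\phi\circ p_W$. As $p_W$ is surjective
on composable pairs, $\psi$ and $\phi$ are morphisms $\Zb\to\Gg$, and
\eqref{nat} for $\Lambda$ is \eqref{nat} for $\lambda\colon\psi\to\phi$. So $c$
is surjective. It has the continuous left inverse
$\Lambda\mapsto(\ev_{0,n}(\Lambda))_{n\in\Z}$, so it is a homeomorphism on
arrows, and hence on objects.
\end{proof}

\begin{definition}
The \emph{inertia groupoid} $\wedge\Gg$ has as objects the $a\in\Gg_1$ with
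$s(a)=t(a)$. Its arrows are the pairs $(a,v)\colon a\to v^{-1}av$, where
$v\in\Gg_1$ and $s(v)=s(a)$.
\end{definition}

\begin{proposition}\label{inertia}
The topological groupoids $\Loop\Gg^\R$, $\Hom(\Zb,\Gg)$ and $\wedge\Gg$ are
isomorphic. If the source map of $\Gg$ is open, in particular if $\Gg$ is
\'etale, the isomorphisms are Morita morphisms.
\end{proposition}

\begin{proof}
Send $\lambda\colon\psi\to\phi$ to $(\psi(1),\lambda(0))$. The inverse sends
$(a,v)$ to the map $n\mapsto a^nv$, and both are continuous morphisms. The
source map of $\wedge\Gg$ is a base change of that of $\Gg$, so it is open
whenever the latter is.
\end{proof}

Together with Proposition \ref{sectors} in the Appendix, this gives the
following.

\begin{cor}
If $\Gg$ is an orbifold, then $\Loop\Gg^\R$ is Morita equivalent to the
twisted sectors $\widetilde{\Sigma_1\Gg}$.
\end{cor}

\subsection{} The next two remarks are not used in the proof. They show that
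two natural enlargements of $\Loop\Gg^\R$ lead to the same answer.

\begin{rem}\label{full}
In \cite{LU} the action is written out only on objects, so one could take the
full subgroupoid on the fixed objects. For \'etale $\Gg$ this is again
$\Loop\Gg^\R$. Indeed, let $\Lambda$ be any arrow from $\psi\circ p_W$ to
$\phi\circ p_W$. Equation \eqref{nat} for $r=(x,I,J,0)$ gives
$\Lambda(x,I,I,0)=\Lambda(x,J,J,0)$. These values therefore glue to a
continuous map from $\R$ to a fibre of $s$. The fibre is discrete, so the map
is a constant $v$. Then $\Lambda(x,I,J,n)=v\,\phi(n)$, and $\Lambda$ is fixed.
\end{rem}

\begin{rem}
A locally constant loop $\Psi$ need not be fixed: if one of its transition
arrows $\Psi(x,I,J,0)$ is not an identity, a rotation moves the vertex where
it occurs. Admitting all locally constant loops and arrows gives an equivalent
groupoid, by the conjugation of \cite[Lemma~3.6.3]{LU}. Namely, let $a_I$ be
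the product of the transition arrows from the cell containing $0$ to the cell
$I$. The loop $a_I\,\Psi(x,I,J,n)\,a_{J+n}^{-1}$ is locally constant and its
transitions are identities, so it depends only on $n$. The $a_I$ are
continuous in $\Psi$ and compatible with refinement, and a locally constant
arrow between constant loops is constant, as in Remark \ref{full}. Lemma
\ref{key} says that for a fixed loop all the $a_I$ are already identities.
\end{rem}

\section{Orbifolds and Gerbes}

\subsection{} A \emph{gerbe} over $\Gg$ is a Hermitian line bundle $\LL$ over
$\Gg_1$ with an associative unitary product $\LL_a\otimes\LL_b\to\LL_{ab}$.
Its unit vectors form a groupoid, which is a central extension of $\Gg$ by
$\U$. The gerbe of a $2$-cocycle $\theta$ is the trivial line bundle with the
product
$$(a,\zeta)(b,\xi)=(ab,\zeta\xi\,\theta(a,b)).$$
The following is \cite[Thm.~6.4.2]{LU}, proved there by a computation with
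$\theta$. The proof by conjugation is that of Tu and Xu
\cite[Prop.~2.9]{TX}.

\begin{theorem}
A gerbe over $\Gg$ determines a line bundle over $\wedge\Gg$, and hence over
$\Loop\Gg^\R$. For the gerbe of a cocycle $\theta$, this bundle is given by
the morphism of groupoids
$$\rho\colon\wedge\Gg\to\overline{\U},\qquad
\rho(a,v)=\frac{\theta(a,v)}{\theta(v,v^{-1}av)}.$$
\end{theorem}

\begin{proof}
Restrict $\LL$ to the objects of $\wedge\Gg$. For an arrow $(a,v)$ with target
$b=v^{-1}av$, choose a unit vector $\tilde v\in\LL_v$ and define
$\LL_a\to\LL_b$ by $u\mapsto\tilde v^{-1}u\,\tilde v$. Scalars are central, so
this map does not depend on $\tilde v$. It is continuous in $(a,v)$ because
$\tilde v$ can be chosen continuously near any point. It is an action because
$\tilde v\tilde w$ is a unit vector over $vw$. For a cocycle, the identity
$(a,1)(v,1)=(v,1)(b,\rho(a,v))$ shows that $(a,v)$ acts as multiplication by
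$\rho(a,v)$. Hence $\rho$ is a morphism.
\end{proof}

\begin{rem}
Conjugation preserves units, inverses and products. So the bundle is trivial
over the identity arrows, it is dualized by $a\mapsto a^{-1}$, and
$\LL_a\otimes\LL_b\otimes\LL_d$ is trivialized wherever $abd$ is an identity,
all equivariantly. These are the compatibility conditions for an inner local
system in the sense of Ruan \cite{Ruan}. Over an orbifold the bundle also has
a canonical flat structure; for this see \cite{BSS}.
\end{rem}

\section{Appendix}

\subsection{} We include the standard comparison of $\wedge\Gg$ with the
twisted sectors; see \cite[\S7]{LU} and \cite{Moerdijk}. Let $\Gg$ be an
orbifold. Then $\Gg_0$ is covered by open sets $V$, each with a right action
of a finite group $G_V$, such that the restriction of $\Gg$ to $V$ is the
action groupoid $V\times G_V\rightrightarrows V$ \cite{MP,Moerdijk}.

The twisted sectors are glued from the charts $V^g/C(g)$. Here $g$ runs over
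representatives of the conjugacy classes of $G_V$, and $C(g)$ is its
centralizer. As a groupoid, $\widetilde{\Sigma_1\Gg}$ has the space of objects
$$Y=\bigsqcup_V\bigsqcup_{(g)}V^g\times\{g\}.$$
Its arrows from $(x,g)$ to $(y,h)$ are the changes of chart that carry $g$ to
$h$, that is, the arrows $v\colon x\to y$ of $\Gg$ with
$v^{-1}(x,g)\,v=(y,h)$. Within one piece $V^g\times\{g\}$ they are given by the
action of $C(g)$.

\begin{proposition}\label{sectors}
The morphism $j\colon\widetilde{\Sigma_1\Gg}\to\wedge\Gg$ that regards $(x,g)$
as an arrow from $x$ to itself is Morita.
\end{proposition}

\begin{proof}
The description of the arrows is the pullback condition. The set
$V\times\{g\}$ is open in $\Gg_1$ and meets $(\wedge\Gg)_0$ in
$V^g\times\{g\}$, so $j_0$ is a local homeomorphism. Since $\wedge\Gg$ is
\'etale, the map $s\pi_2$ is a local homeomorphism as well. Finally, every
object of $\wedge\Gg$ has the form $(x,g')$ with $x\in V^{g'}$ for some $V$.
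Choose $k\in G_V$ such that $g=k^{-1}g'k$ is one of our representatives. Then
$(x,k)$ conjugates $(x,g')$ to $(xk,g)\in Y$, so $s\pi_2$ is surjective.
\end{proof}

\end{document}
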